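# Singular potentials of a smooth Dirac spinor

Claude

*Autonomous unpublished manuscript*

### – The forbidden powers and the sharp Coulomb constant π/4 in every dimension –

## Abstract

We determine which singularities an electrostatic potential $V$ can have at a point where an eigenspinor of the Dirac equation is smooth. We assume no spherical symmetry and no expansion, and we allow any mass and any dimension $N\ge2$.

If the spinor vanishes only to finite order, then $V$ is smooth, with no condition on its size. If the spinor vanishes to infinite order and is not locally zero, then $\limsup_{x\to0}|x||V|\ge\pi/4$. We construct an example in which equality holds.

Thus the sharp constant in strong unique continuation for real scalar potentials is $\pi/4$. The previously known constant $1/2$ is sharp for matrix potentials in the plane. For massless particles the same results hold in the long distance limit.

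## 1 Introduction

Nishikawa [1] asked how the regularity of an eigenfunction restricts the power $\nu$ of a singular potential $V\sim r^\nu$. For a $C^2$ solution of $y''=Vy$ with $y(0)=0$, built from powers, logarithms and exponentials, the window $-2<\nu<-1$ was found to be empty. The analysis was then carried over to radial Klein–Gordon equations at short and long distance. Three points remain.

**(1)** The conclusions of [1] on fermions need a Dirac version of this result. Section 3.3 of [1] leaves its validity open, and Section 7 treats central forces by formal asymptotics.

**(2)** The method uses spherical symmetry and a prescribed class of expansions. We want to drop both.

**(3)** Without symmetry, the case of an essential singularity is a problem of strong unique continuation. For general potentials of Coulomb size, this property is known when $|x||V|\le C<1/2$ [2, 3]. Cassano [4] showed that $1/2$ is sharp for non-Hermitian matrix potentials in the plane, and asked what happens for Hermitian ones. An electrostatic potential is the basic Hermitian case.

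We settle these points for electrostatic potentials. Our main result is the following.

> *Let a smooth eigenspinor not vanish identically near $0$. Then either its potential is smooth near $0$, or the spinor vanishes to infinite order at $0$ and $\limsup_{x\to0}|x||V(x)|\ge\pi/4$. The value $\pi/4$ is attained for every $N\ge2$ and every mass.*

Section 2 treats zeros of finite order. Section 3 proves the bound $\pi/4$ from a sharp inequality on the sphere, and lists the forbidden powers. Section 4 constructs the example and passes to the long distance limit. Appendix A contains a calculation of matrix elements. Appendix B reviews earlier work and the ideas borrowed from it.

## 2 On singular potential of the Dirac equation

### 2.1 Introduction to this section

For spin 0, a smooth eigenfunction can carry a singular potential: $u=|x|^2$ gives $\Delta u/u=2N/|x|^2$. We show that no zero of finite order can do this for spin 1/2.

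### 2.2 Domain of definition and possible cases

Let $\alpha_1,\dots,\alpha_N,\beta$ be anticommuting Hermitian $d\times d$ matrices with square $1$. Put $\gamma_j=-i\alpha_j$ and $D=\gamma\cdot\nabla$, and fix $m\ge0$. We say that $\psi$ *has the potential* $V$ if $V$ is real and measurable and
$$(D+m\beta+V)\psi=0\quad\text{a.e.}\tag{2.1}$$
The energy is included in $V=e\phi-E$. There are two cases at the origin.

**(CASE 1)** $\psi$ has *finite order* $k$: its lowest nonzero derivative at $0$ has order $k\ge0$.

**(CASE 2)** $\psi$ is *flat*: $\int_{|x|<r}|\psi|^2=O(r^n)$ for every $n$.

We regard $\mathbb C^d$ as $\mathbb R^{2d}$, with $(p,q)=\operatorname{Re}p^*q$. We write $p\wedge q=0$ if $p,q$ are linearly dependent over $\mathbb R$. On $S=S^{N-1}$ we put $\langle f,h\rangle=\int_S(f,h)$.

For $x=r\omega$ let $J=\gamma\cdot\omega$, so that $J^*=-J$ and $J^2=-1$. Put
$$\Gamma=\sum_{j<k}\gamma_j\gamma_k(x_j\partial_k-x_k\partial_j),\qquad \Lambda=\Gamma+\tfrac{N-1}2,\qquad\lambda_n=n+\tfrac{N-1}2 .$$
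We use the following standard facts [6].

- $D=J(\partial_r-\Gamma/r)$, $\;J\Lambda=-\Lambda J$, and $-\Delta_S=\Gamma(\Gamma+N-2)$.
- $\Lambda$ is self-adjoint on $L^2(S)$, with eigenvalues $\pm\lambda_n$ for $n\ge0$.
- The $\lambda_n$-eigenspace consists of the homogeneous polynomials of degree $n$ with $DP=0$. Its image under $J$ is the $-\lambda_n$-eigenspace, which consists of spherical harmonics of degree $n+1$.
- For a scalar function $\chi$ on $S$, the commutator $[\Lambda,\chi]=J\,\gamma\cdot\nabla\chi$ has pointwise norm $|\nabla\chi|$.

With $t=-\log r$, $y=r^{(N-1)/2}\psi$ and $W=rV$, equation (2.1) becomes
$$y'+\Lambda y+J(W+me^{-t}\beta)y=0 .\tag{2.2}$$
Flatness means that $e^{\tau t}y\in L^2$ near $t=+\infty$ for every $\tau$.

### 2.3 Zeros of finite order

**Theorem 1.** *Let $\sigma>0$ not be an integer. Suppose $\psi\in C^{k+1+\sigma}$ has order $k$ at $0$ and has the potential $V$. Then $V$ agrees a.e. near $0$ with a $C^\sigma$ function. If $\psi\in C^\infty$, this function is $C^\infty$.*

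We first treat polynomials.

**Lemma 1.** *Let $P\ne0$ be a polynomial spinor with $DP\wedge P=0$. Then every polynomial spinor $G$ with $G\wedge P=0$ equals $qP$ for a real polynomial $q$.*

**Proof.** Let $P_0$ be the top homogeneous part of $P$, of degree $j$. Then $DP_0\wedge P_0=0$. Since $J$ is skew, $(P_0,JDP_0)=0$ pointwise, and so $\langle P_0,(j-\Gamma)P_0\rangle=0$. On spherical harmonics of degree at most $j$ we have $\Gamma\le j$. Hence $\Gamma P_0=jP_0$, that is, $DP_0=0$.

Suppose that a nonconstant real polynomial divides all real components of $P$. Then an irreducible homogeneous real polynomial $B$ divides $P_0$. Write $P_0=B^aY$, where $B$ does not divide $Y$. Applying $\gamma\cdot\nabla B$ to $DP_0=0$ gives
$$a|\nabla B|^2Y=B\,(\gamma\cdot\nabla B)DY .$$
So $B$ divides $|\nabla B|^2$, and $\nabla B$ vanishes at every real zero of $B$.

An irreducible real polynomial that changes sign has a real zero with nonzero gradient [7, Theorem 4.5.1]. We may therefore assume $B\ge0$, and then $\langle P_0,P_0/B\rangle>0$. This is impossible, because $P_0$ is harmonic and $P_0/B$ has lower degree.

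Thus the real components of $P$ have no common factor. The relation $G\wedge P=0$ gives $G=qP$ with $q$ rational. The reduced denominator of $q$ divides every component of $P$, so it is constant. ∎

**Proof of Theorem 1.** Put $F=-(D+m\beta)\psi\in C^{k+\sigma}$. Then $F\wedge\psi=0$ everywhere, by continuity. Let $\mathcal P$ be the space of real polynomials of degree at most $l=\lfloor\sigma\rfloor$. Let $\|\cdot\|_{x,r}$ be the root mean square on the ball $B(x,r)$, and put $M(x,r)=\|\psi\|_{x,r}$.

*(a) Rescaling.* Fix a small closed ball $\bar B$ about $0$. For $x\in\bar B$, the Taylor polynomial of $\psi$ of degree $k$ at $x$ has norm at least $cr^k$ on $B(x,r)$, and the remainder is $O(r^{k+1})$. By equivalence of norms on polynomials there is $r_0$ such that, for $x\in\bar B$, $r\le r_0$ and $Q\in\mathcal P$,
$$M(x,r)\ge cr^k,\quad M(x,2r)\le CM(x,r),\quad \|Q\psi\|_{x,r}\ge c\|Q\|_{x,r}M(x,r).\tag{2.3}$$
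If $x_n\in\bar B$ and $r_n\to0$, then a subsequence of $\psi(x_n+r_n\,\cdot)/M(x_n,r_n)$ converges in $C^1_{\rm loc}$ to a polynomial $P\neq0$. The mass term disappears in the limit, so $DP\wedge P=0$.

*(b) Approximation.* Let $Q_{x,r}\in\mathcal P$ minimize $\|F-Q\psi\|_{x,r}$, and let $E(x,r)$ be the minimum. Put
$$\theta(r)=\sup_{x\in\bar B,\ r\le\rho\le r_0}\frac{E(x,\rho)}{\rho^\sigma M(x,\rho)} .$$
By (2.3), for $2\rho\le r_0$,
$$\|Q_{x,2\rho}-Q_{x,\rho}\|_{x,\rho}\le C\theta(\rho)\rho^\sigma.\tag{2.4}$$
So the Taylor coefficients of degree $j$ of this difference at $x$ are at most $C\theta(\rho)\rho^{\sigma-j}$.

We claim that $\theta$ is bounded. If it is not, choose $x_n\in \bar B$ and $r_n\to0$ at which the quotient above has a value $\theta_n\ge\theta(r_n)/2$, with $\theta_n\to\infty$. Put $Q_n=Q_{x_n,r_n}$ and
$$G_n=\frac{(F-Q_n\psi)(x_n+r_n\,\cdot)}{\theta_nr_n^\sigma M(x_n,r_n)},\qquad\text{so that}\quad\|G_n\|_{0,1}=1 .$$

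Sum (2.4) over dyadic radii. For every $\varepsilon>0$, the coefficients of $Q_n$ are at most $C+C\theta(\varepsilon)+C\theta_n\varepsilon^{\sigma-l}$. Hence they are $o(\theta_n)$. Since $M(x_n,r_n)\ge cr_n^k$, the top Hölder seminorm of $G_n$ in $C^{k+\sigma}$ tends to $0$. A subsequence of $G_n$ therefore converges locally uniformly to a polynomial $G$, with $\|G\|_{0,1}=1$ and $G\wedge P=0$.

Summing (2.4) from $r_n$ to $Rr_n$ gives
$$\|G\|_{0,R}\le CR^\sigma\|P\|_{0,R}\qquad(R=2,4,8,\dots).$$
By Lemma 1, $G=qP$, and this bound forces $q\in\mathcal P$. But the minimizing property of $Q_n$ makes $G$ orthogonal to $\mathcal PP$ in $L^2(B(0,1))$. So $G=0$, a contradiction.

*(c) Regularity.* By (2.4), the limit $\tilde V(x)=\lim_{r\to0}Q_{x,r}(x)$ exists, and $|\tilde V(x)-Q_{x,r}(x)|\le Cr^\sigma$. Where $\psi(x)\ne0$ we have $F(x)=\tilde V(x)\psi(x)$.

For $x'\in\bar B\cap B(x,r/2)$, (2.3) gives $\|Q_{x,r}-Q_{x',r/2}\|_{x',r/2}\le Cr^\sigma$. Hence $|\tilde V(x')-Q_{x,r}(x')|\le Cr^\sigma$. Uniform approximation of order $r^\sigma$ by polynomials of degree $l$ is Campanato's criterion [8], so $\tilde V\in C^\sigma$ inside $\bar B$.

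The zeros of $\psi$ in $\bar B$ have finite order. They lie on finitely many $C^1$ hypersurfaces and form a null set, so $V=\tilde V$ a.e. The ball $\bar B$ does not depend on $\sigma$, which gives the last assertion. ∎

The loss of $k+1$ derivatives is exact. Take $m=0$, $V=r^\sigma$, and $P\neq0$ homogeneous of degree $k$ with $DP=0$. Then $\psi=f(r)P+g(r)(\gamma\cdot x)P$ solves (2.1) if
$$f'=-r^{\sigma+1}g,\qquad rg'+(N+2k)g=r^\sigma f .$$
This system has a solution with $f(0)=1$ in which $f$ and $r^{-\sigma}g$ are convergent power series in $r^{2\sigma+2}$. Then $\psi\in C^{k+1+\sigma}$, while $V$ is no better than $C^\sigma$.

### 2.4 Conclusion for this section

A smooth spinor can carry a singular potential only at a point where it is flat. No bound or integrability condition on $V$ was used.

## 3 Flat spinors and the Coulomb constant

### 3.1 Introduction to this section

In (2.2), neighbouring partial waves decay at rates that differ by $1$. A flat solution must keep passing to faster rates. We bound the coupling that a real potential can produce between high partial waves.

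### 3.2 An inequality on the sphere

**Lemma 2.** *Let $K\ge1$ and $\tau\ge2K$. Let $f$ lie in the spectral subspace $|\Lambda-\tau|\le K$, and $h$ in the spectral subspace $|\Lambda+\tau|\le K$. Then*
$$\int_S|(f,h)|\le\Big(\frac2\pi+\frac{C_NK}{\tau}\Big)\|f\|\,\|h\| .$$

**Proof.** We may assume $\|f\|=\|h\|=1$ and $(f,h)\not\equiv0$. Put $p=(f+h)/2$ and $q=(f-h)/2$. With errors measured in $L^2$,
$$\begin{aligned}\Lambda p&=\tau q+O(K),&\quad-\Delta_Sp&=\tau^2p+O(K\tau),\\ \Lambda q&=\tau p+O(K),&\quad-\Delta_Sq&=\tau^2q+O(K\tau).\end{aligned}\tag{3.1}$$
Write
$$a=|p|=\rho\cos\varphi,\qquad b=|q|=\rho\sin\varphi,\qquad z=\frac{\min(a,b)}{\max(a,b)} .$$
Then $(f,h)=a^2-b^2$ and $\int\rho^2=1$. The spinors are real analytic, so $a$, $b$ and $a-b$ vanish only on null sets.

*(a) The second-order equations.* Put $c_0=\frac2\pi-\frac12>0$. Define $g$ on $[0,\pi/2]$ by
$$g(\varphi)=\tfrac12\tan\varphi-\tfrac2\pi\varphi\quad(\varphi\le\tfrac\pi4),\qquad g(\tfrac\pi2-\varphi)=-g(\varphi).$$
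This is consistent because $g(\pi/4)=0$. Everywhere we have $c_0+g'=z^2/2$. Put
$$A=c_0a-g(\varphi)b,\qquad B=c_0b+g(\varphi)a .$$
These functions are Lipschitz, and they are nonnegative. Indeed, for $\varphi\le\pi/4$ convexity gives $g\le0$, so $A\ge0$, while $B=\frac2\pi a(\tan\varphi-\varphi)\ge0$. The other half follows by exchanging $a$ and $b$.

Kato's inequality $-\Delta_S|p|\le|\Delta_Sp|$, and the same inequality for $q$, may therefore be tested with $A$ and $B$. By (3.1),
$$\int\nabla A\cdot\nabla a+\nabla B\cdot\nabla b\le\tau^2\int(Aa+Bb)+CK\tau .$$
Here $Aa+Bb=c_0\rho^2$. The integrand on the left equals $c_0|\nabla\rho|^2+(c_0+g')\rho^2|\nabla\varphi|^2$. Thus
$$\frac12\int z^2\rho^2|\nabla\varphi|^2\le c_0\tau^2+CK\tau.\tag{3.2}$$

*(b) The first-order equations.* Put $\chi=\frac12(1-z^2)\operatorname{sgn}(a-b)$. This is a Lipschitz function of $\varphi$, and $|d\chi/d\varphi|\,ab=z^2\rho^2$. The spinor $\chi q$ is Lipschitz on $S$, so
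$$\langle\chi p,\Lambda q\rangle-\langle\Lambda p,\chi q\rangle=-\langle p,[\Lambda,\chi]q\rangle .$$
By (3.1),
$$\tau\int\chi(a^2-b^2)\le\int z^2\rho^2|\nabla\varphi|+CK\le\frac1{2\tau}\int z^2\rho^2|\nabla\varphi|^2+\frac\tau2\int z^2\rho^2+CK .$$
Inserting (3.2) gives
$$\int\Big[\tfrac12(1-z^2)|a^2-b^2|-\tfrac12z^2\rho^2\Big]\le c_0+\frac{CK}\tau .$$
The bracket equals
$$\tfrac12\max(a,b)^2-\tfrac32\min(a,b)^2=|a^2-b^2|-\tfrac12\rho^2 .$$
Since $c_0+\frac12=\frac2\pi$, the lemma follows. ∎

### 3.3 Theorems for the short distance limit

We name the condition that will be used.

**Coulomb Size Condition (CSC), with constant $\kappa$.** We have $V=V_0+V_1$ with $V_0,V_1$ real. For small $r$, the functions $\omega\mapsto rV_0(r\omega)$ are uniformly bounded and equicontinuous. The remaining part satisfies $\limsup_{x\to0}|x||V_1(x)|\le\kappa$.

The basic case is $V_0=0$. The part $V_0$ may be arbitrarily large.

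**Theorem 2.** *Let $V$ satisfy CSC with constant $\kappa$. Let $\psi$ be $H^1_{\rm loc}$ in a punctured neighbourhood of $0$, with*
$$|D\psi+V\psi|\le\Big(m+\frac{\kappa'}{|x|}\Big)|\psi|,\qquad \frac2\pi\kappa+\kappa'<\frac12 .$$
*If $\psi$ is flat at $0$, then it vanishes near $0$. In particular, this holds for (2.1) whenever $\kappa<\pi/4$.*

**Proof.** Write $W=W_0+W_1$ according to CSC. Increase $\kappa$ and $\kappa'$ slightly, and choose $t_0$ so that for $t\ge t_0$
$$|W_1|\le\kappa,\qquad |W|\le C_0,\qquad |y'+\Lambda y+JWy|\le\kappa'|y| .$$
Let $\tau=\lambda_n+\frac12$, and let $\Pi$ project on $|\Lambda-\tau|\le K$. We claim that, for fixed $K$ and uniformly in $t\geq t_0$,
$$\|\Pi JW\Pi\|\le\tfrac2\pi\kappa+o(1)\qquad(n\to\infty).\tag{3.3}$$

Since $J$ reverses the sign of $\Lambda$, we have to bound $\int W(f,h)$ for unit spinors $f,h$ as in Lemma 2. That lemma handles $W_1$. By equicontinuity, $W_0(t,\cdot)$ is uniformly within $\varepsilon$ of a uniformly bounded function $W_2$ whose Lipschitz constant $L_\varepsilon$ does not depend on $t$. The identity
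$$\langle\Lambda f,W_2h\rangle-\langle f,W_2\Lambda h\rangle=\langle f,[\Lambda,W_2]h\rangle$$
gives $2\tau|\langle f,W_2h\rangle|\le L_\varepsilon+CK$. This proves (3.3).

Let $\zeta(t)$ be smooth, equal to $0$ for $t\le t_0$ and to $1$ for $t\ge t_0+1$. By flatness, $v=e^{\tau t}\zeta y$ lies in $L^2(\mathbb R\times S)$. It satisfies
$$(\partial_t+\Lambda-\tau)v=-JWv+f_1+f_0,\qquad|f_1|\le\kappa'|v|,\quad f_0=e^{\tau t}\zeta'y .$$
By Fourier transformation in $t$, the inverse of $\partial_t+\Lambda-\tau$ has norm at most $2$. On the range of $1-\Pi$ it has norm at most $1/K$. Hence
$$\|(1-\Pi)v\|\le K^{-1}\big((C_0+\kappa')\|v\|+\|f_0\|\big),$$
$$\|\Pi v\|\le\big(\tfrac4\pi\kappa+2\kappa'+o(1)\big)\|v\|+2C_0\|(1-\Pi)v\|+2\|f_0\| .$$
We have $\frac4\pi\kappa+2\kappa'<1$. Taking first $K$ and then $n$ large, we obtain
$$\|v\|\le C\|f_0\|\le C'e^{\tau(t_0+1)},$$
with $C'$ independent of $n$. Letting $n\to\infty$ shows that $y=0$ for $t>t_0+1$. ∎

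**Corollary 1.** *Let $\psi$ be smooth, have the potential $V$, and not vanish identically in any neighbourhood of $0$. Suppose that $V$ satisfies CSC with $\kappa<\pi/4$, or that $V$ is central and of any size. Then $V$ agrees a.e. near $0$ with a smooth function.*

**Proof.** By Theorem 1 it suffices to exclude flatness. In the first case Theorem 2 does this.

In the central case, let $y_n$ be the projection of $y$ on the eigenspaces $\pm\lambda_n$. It satisfies (2.2). Since $JW$ is skew,
$$\frac d{dt}\|y_n\|^2\ge-2(\lambda_n+m)\|y_n\|^2\qquad(t>0).$$
Flatness would force every $y_n$ to vanish. ∎

**Corollary 2 (forbidden powers).** *Let $\psi$ be as in Corollary 1. Suppose $V=r^\nu(v(\omega)+o(1))$ uniformly in $\omega$, with $v\not\equiv0$ continuous and $\nu\ge-1$. Then $\nu\in\{0,1,2,\dots\}$, and $r^\nu v(\omega)$ is a polynomial. For central $V$ this holds without the restriction $\nu\geq-1$.*

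**Proof.** For $\nu\ge-1$, CSC holds with $\kappa=0$; if $\nu=-1$, take $V_0=v/r$. In all cases Corollary 1 shows that $V$ is smooth. Then $r^\nu v$ is its leading Taylor term. ∎

### 3.4 Conclusion for this section

A potential of Coulomb size can support a nonzero flat spinor only through rapid angular oscillation. The oscillating part must have amplitude at least $\pi/4$.

## 4 Construction of a flat spinor

### 4.1 Introduction to this section

**Theorem 3.** *Let $N\ge2$, $m\ge0$ and $\kappa>\pi/4$. There are a spinor $\psi\in C^\infty(|x|<1)$ and a real $V\in C^\infty(0<|x|<1)$ with the following properties.*

- *Equation (2.1) holds.*
- *$\psi$ is flat at $0$ and does not vanish identically in any neighbourhood of $0$.*
- *$|V(x)|\le\kappa/|x|$ and $\limsup_{x\to0}|x||V(x)|=\pi/4$.*

For a matrix potential one can prescribe $\psi$ and read off $V$. For a real scalar potential the equation for $V$ is overdetermined. We therefore prescribe $V$ up to one parameter in each of a sequence of annuli, and solve for $\psi$.

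Let $\theta$ be the angle from the $x_N$-axis. Call a smooth real function on $S$ *admissible* if it depends only on $\theta$ and is invariant under $\theta\mapsto\pi-\theta$. Appendix A proves the following.

**Lemma 3.** *There is a closed real subspace $H\subset L^2(S;\mathbb C^d)$, invariant under $J$, $\beta$ and multiplication by admissible functions. It has an orthonormal basis $\{e_n,Je_n\}_{n\ge0}$ with $\Lambda e_n=\lambda_ne_n$.*

*For each $\kappa\in(\pi/4,1)$ there are $w\in(\frac12,1)$ and admissible $W_n$ with $|W_n|\le\kappa$ such that, for fixed $j,k\in\mathbb Z$,*
$$\langle e_{n+j},JW_ne_{n+k}\rangle\to(-1)^kw\,\delta_{j+k,1}\qquad(n\to\infty).\tag{4.1}$$

We work in $H$ from now on, and put $\tau=\lambda_n-\frac12$ with $n\ge1$. Let $\|\cdot\|_\tau$ be the norm of $L^2(e^{2\tau t}dt;H)$. Let $Y_\tau$ be this space over $t>0$.

Let $G$ be the inverse of $\partial_t+\Lambda$ on the whole line with this weight. It integrates the modes above $\tau$ from the left and those below $\tau$ from the right. The kernel of $e^{\tau t}Ge^{-\tau t}$ has norm at most $e^{-|t-t'|/2}$. The operator $G$ gains one derivative in $t$ and one power of $\Lambda$. By Rellich's theorem, $G$ followed by restriction to a bounded interval is compact.

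### 4.2 One transition

Consider the system
$$a'=-w\eta b,\qquad b'=-b+w\eta a,\qquad(a,b)(0)=(1,0).\tag{4.2}$$
The polar angle $\Phi$ of $(a,b)$ obeys $\Phi'=w\eta-\frac12\sin2\Phi$. If $\eta=1$, it reaches $\pi$ at a finite time $\ell$, because $w>\frac12$. Fix $\eta\in C_c^\infty((0,\ell);[0,1])$ so close to $1$ in $L^1$ that $a(\ell)<0$. Put $B_n=JW_n$.

**Lemma 4.** *For all $n\ge n(\kappa)$ and $s\in[0,1]$, the operator $1+s\eta B_nG$ is invertible on $L^2((0,\ell);H)$. Put*
$$h_s=-(1+s\eta B_nG)^{-1}s\eta B_ne^{-\lambda_nt}e_n,\qquad\mathcal T(s)=1+\int e^{\lambda_nt}\langle e_n,h_s\rangle\,dt .$$
*Then $\mathcal T(0)=1$ and $\mathcal T(1)<0$.*

**Proof.** Consider any sequence with $n\to\infty$ and $s_n\to s$, together with $v_n\in L^2(\mathbb R;H)$ and $\vartheta_n\ge0$ satisfying
$$(\partial_t+\Lambda-\tau)v_n=-s_n\eta B_n(v_n+\vartheta_ne^{-t/2}e_n),\qquad\|v_n\|^2+\vartheta_n^2=1.\tag{4.3}$$
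The right side is bounded in $L^2$ and supported in $[0,\ell]$. So each component $\langle e_{n+j},v_n\rangle$ is bounded in $H^1(\mathbb R)$ and decays uniformly outside $[0,\ell]$. For $n>K$, the part of $v_n$ orthogonal to $\{e_{n+j}:|j|\le K\}$ has norm at most $C/K$.

Along a subsequence, therefore, the components converge in $L^2$ and pointwise to functions $v^j$, and $\vartheta_n\to\vartheta$. No norm is lost: $\sum_j\|v^j\|^2+\vartheta^2=1$. By (4.1),
$$(v^j)'+(j+\tfrac12)v^j=(-1)^js\eta w\,\big(v^{1-j}+\vartheta e^{-t/2}\delta_{j,1}\big).\tag{4.4}$$

Suppose $\vartheta=0$. Then
$$\tfrac12\big[(v^0)^2+(v^1)^2\big]'=-\tfrac12(v^0)^2-\tfrac32(v^1)^2 .$$
For $j\ge1$,
$$\tfrac12\big[(v^{-j})^2-(v^{j+1})^2\big]'\ge\tfrac12(v^{-j})^2+\tfrac52(v^{j+1})^2-2|v^{-j}v^{j+1}| .$$
Both right sides are definite quadratic forms. Integrating over $\mathbb R$ shows that every $v^j$ vanishes, a contradiction. So $\vartheta>0$ for every such limit.

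A nonzero kernel element $h$ of $1+s\eta B_nG$ would give a solution of (4.3) with $\vartheta_n=0$, namely a multiple of $e^{\tau t}Gh$. Hence the operator is injective for all large $n$ and all $s$. It is the identity plus a compact operator, so it is invertible.

Now take $s_n=1$ and $v_n=\vartheta_ne^{\tau t}Gh_1$, normalized as in (4.3). In the limit, $v^0=v^1=0$ for $t\le0$, since they are square integrable. By (4.4), the pair
$$a=1+e^{t/2}v^0/\vartheta,\qquad b=-e^{t/2}v^1/\vartheta$$
solves (4.2). Therefore
$$\mathcal T(1)=1+e^{\ell/2}\langle e_n,v_n(\ell)\rangle/\vartheta_n\longrightarrow a(\ell)<0 .$$
Finally $\mathcal T(0)=1$, because $h_0=0$. ∎

### 4.3 Adding a transition to a given solution

Let $W\in C_c^\infty((0,\infty)\times S)$ be admissible for each $t$. Put $M=J(W+me^{-t}\beta)$, so that $\|M(t)\|\le Ce^{-t}$.

**Lemma 5.** *The operator $L=\partial_t+\Lambda+M$ on $t>0$ has a bounded right inverse $R$ on $Y_\tau$.*

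**Proof.** Let $L$ act on the Hilbert space $\{y\in Y_\tau:y'+\Lambda y\in Y_\tau\}$, with no boundary condition. We have $LG=1+MG$, and $MG$ is compact. So the range of $L$ is closed.

Let $\xi$ annihilate the range under the unweighted pairing, and extend $\xi$ and $W$ by zero to $t<0$. Then $-\xi'+\Lambda\xi+M^*\xi=0$ on $\mathbb R$. Since $M^*=-(W+me^{-t}\beta)J$, the function $J\xi$ solves (2.2).

It thus defines a solution of (2.1) on $\mathbb R^N\setminus\{0\}$ with a smooth potential. This solution is smooth and vanishes for $|x|>1$. Its set of flat points is closed, and it is open by Theorem 2. Hence $\xi=0$. So $L$ is onto, and it has a bounded right inverse. ∎

Suppose that $y\in Y_\tau$ and that $g=y'+\Lambda y$ lies in $Y_{\tau+1}$. Then
$$y-c(y)e^{-\lambda_nt}e_n\in Y_{\tau+1},\qquad c(y)=\langle e_n,y(0)\rangle+\int_0^\infty e^{\lambda_nt}\langle e_n,g\rangle\,dt.\tag{4.5}$$
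To see this, subtract a particular solution in $Y_{\tau+1}$. The remainder is a free solution in $Y_\tau$, and $e_n$ is its only mode that can fail to lie in $Y_{\tau+1}$. The value of $c(y)$ comes from the equation for $\langle e_n,y\rangle$.

**Lemma 6.** *Let $n\ge n(\kappa)$ and $\varepsilon>0$, and let $y\in Y_\tau$ satisfy $Ly=0$. For every sufficiently large $T$ there are $s\in[0,1]$ and $\tilde y\in Y_{\tau+1}$ such that $\|\tilde y-y\|_\tau\le\varepsilon$ and $\tilde y$ solves (2.2) with $W$ replaced by $W+s\eta(t-T)W_n$.*

**Proof.** Put $c=c(y)$. If $c=0$, take $s=0$ and $\tilde y=y$. Otherwise let $M_T=s\eta(t-T)B_n$, and look for
$$\tilde y=y+Gh-RMGh,\qquad h\in L^2((T,T+\ell);H).$$
Then $L\tilde y=h$. The required equation $h=-M_T\tilde y$ reads
$$(1+M_TG-M_TRMG)h=-M_Ty.\tag{4.6}$$

All the following estimates are uniform in $s$ as $T\to\infty$. By Lemma 4 and translation, $1+M_TG$ has a uniformly bounded inverse. The kernel bound for $G$ and the decay of $M$ give $\|MGh\|_\tau=o(1)\|h\|_\tau$. So (4.6) has a unique solution, which is continuous in $s$.

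By (4.5),
$$M_Ty=c\,M_Te^{-\lambda_nt}e_n+O(e^{-T})$$
in $\|\cdot\|_\tau$, and the first term is $O(e^{-T/2})$. Hence, in the same norm,
$$h=c\,e^{-\lambda_nT}h_s(t-T)+o(e^{-T/2}),\qquad \tilde y-y=O(e^{-T/2}).$$

Now apply (4.5) to $\tilde y$, with $g=-M\tilde y+h$. On $(0,1)$ the difference $\tilde y-y$ solves $L(\tilde y-y)=0$, so $\langle e_n,\tilde y(0)\rangle\to\langle e_n,y(0)\rangle$. Also
$$\int_0^\infty e^{\lambda_nt}\|M(\tilde y-y)\|\,dt\le C\|\tilde y-y\|_\tau\to0 .$$
On the support of $h$ we have $e^{\lambda_nt}\le Ce^{T/2}e^{\tau t}$. Therefore
$$c(\tilde y)=c+c\,(\mathcal T(s)-1)+o(1)=c\,\mathcal T(s)+o(1).$$
For large $T$ this real continuous function of $s$ changes sign on $[0,1]$. At one of its zeros, $\tilde y\in Y_{\tau+1}$. ∎

### 4.4 Proof of Theorem 3

Choose numbers $\kappa_n<\min(\kappa,1)$ that tend to $\pi/4$ from above so slowly that $n\ge n(\kappa_n)$ for all $n\ge n_0$. At step $n$ we use the $W_n$, $\eta$ and $\ell$ that belong to $\kappa_n$. Write $\tau_n=\lambda_n-\frac12$.

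Start with $W=0$. Put $y^0=e^{-\lambda_{n_0}t}e_{n_0}$. Then $My^0\in Y_{\tau_{n_0}+1}$. With $R$ the right inverse on that space, $y_{n_0}=y^0-RMy^0$ is a solution in $Y_{\tau_{n_0}}$. It is nonzero because $y^0\notin Y_{\tau_{n_0}+1}$. Normalize it to have norm $1$.

Given $y_n\in Y_{\tau_n}$, Lemma 6 produces $y_{n+1}\in Y_{\tau_{n+1}}$. We take the time $T_n$ so large that:

1. $T_n\ge n$, and the new piece of $W$ lies beyond all earlier pieces;
2. $\|y_{n+1}-y_n\|_{\tau_n}\le2^{n_0-n-2}$;
3. the $C^n$ norm of $\eta W_n$ is at most $e^{T_n}$.

On $t>0$ the norms $\|\cdot\|_\tau$ increase with $\tau$. So the tail of the sequence $y_n$ converges in every $Y_\tau$, and the limit $y$ has $\|y\|_{\tau_{n_0}}\ge\frac12$. The limit solves (2.2), with $W$ the sum of all the pieces. We have $|W|\le\kappa$ and $\limsup_{t\to\infty}\sup_S|W|\le\pi/4$.

By condition 3, every derivative of $V=W/r$ grows at most like a power of $1/r$. Interior elliptic estimates on dyadic annuli then show that all derivatives of $\psi$ decay faster than every power of $r$. So $\psi$ extends smoothly to $0$ and is flat there.

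As in Lemma 5, $\psi$ cannot vanish on an open set. Theorem 2 then shows that the upper limit of $|x||V|$ is exactly $\pi/4$. ∎

### 4.5 Extension to the long distance limit

Let $m=0$, and consider (2.1) for large $|x|$. If $y$ solves (2.2), then $Jy(-t)$ solves it with $W(t)$ replaced by $-W(-t)$. This is the Kelvin transformation
$$\tilde\psi(x)=|x|^{1-N}J\psi(x/|x|^2),\qquad\tilde V(x)=-|x|^{-2}V(x/|x|^2).$$
Applying the previous results to $\tilde\psi$ gives the following.

**Corollary 3.** *Let $m=0$, and let $\psi\in H^1_{\rm loc}$ solve (2.1) for large $|x|$.*

*(a) Suppose that $\limsup_{|x|\to\infty}|x||V|<\pi/4$ and that $\int_{|x|>R}|\psi|^2=O(R^{-n})$ for all $n$. Then $\psi$ vanishes near infinity. This fails for some $V$ with upper limit exactly $\pi/4$.*

*(b) Suppose that $\tilde\psi$ is smooth at $0$ and does not vanish identically near $0$. If $V=r^\nu(v(\omega)+o(1))$ uniformly at infinity, with $v\not\equiv0$ continuous and $\nu\le-1$, then $\nu\in\{-2,-3,\dots\}$.*

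### 4.6 Conclusion for this section

A pair of neighbouring partial waves rotates from the slower to the faster one once their coupling exceeds $1/2$. A real potential of amplitude $\kappa$ can supply a coupling of $2\kappa/\pi$ at high angular momentum, and by Lemma 2 no more. This balance gives $\kappa=\pi/4$.

## 5 Conclusion

For spin 1/2, the question of [1] has the following answer for smooth eigenspinors that are not locally zero. In the radial setting of [1], no singular potential is possible at all. Without symmetry, a singularity requires a flat spinor and $\limsup|x||V|\ge\pi/4$, and this value occurs.

We have not decided whether the pointwise bound $|V|\le\pi/(4|x|)$ already excludes flat solutions. General Hermitian matrix potentials are covered only through the constant $\kappa'$ in Theorem 2. We make no statement about the unification proposals of [1].

## Appendix A. Calculation of axially symmetric spinors

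We prove Lemma 3. Write $x=(x',x_N)$, and fix a unit spinor $u_0$ with $\beta u_0=u_0$.

**The basis.** Let $\mathcal A_n$ be the real space of homogeneous polynomials of degree $n$ of the form
$$(Q_0+Q_1\gamma_N\,\gamma\cdot x')u_0\quad(n\text{ even}),\qquad(Q_0\gamma_N+Q_1\,\gamma\cdot x')u_0\quad(n\text{ odd}),$$
where $Q_0,Q_1$ are real polynomials in $|x'|^2$ and $x_N$. Counting monomials gives $\dim\mathcal A_n\le n+1$. Let $H$ be the closed real span of their restrictions to $S$.

The matrix $\beta$ acts on $\mathcal A_n$ as $(-1)^n$. Multiplication by $\gamma\cdot x$ maps $\mathcal A_n$ into $\mathcal A_{n+1}$, and multiplication by $x_N^2$ maps it into $\mathcal A_{n+2}$. With the Weierstrass theorem, this gives the stated invariance of $H$.

Let $h_l=r^lZ_l(\theta)$ be the zonal harmonic of degree $l$ with $Z_l(0)>0$. Put
$$P_n=(\gamma\cdot\nabla h_{n+1})\,\gamma_N^{\,n+1}u_0\in\mathcal A_n .$$
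Then $P_n\ne0$ and $DP_n=0$. Let $e_n$ be its normalized restriction to $S$. The $n+1$ polynomials $(\gamma\cdot x)^{n-j}P_j$, $0\le j\le n$, restrict to eigenfunctions of $\Lambda$ with distinct eigenvalues. Hence they span $\mathcal A_n$, and $\{e_n,Je_n\}$ is an orthonormal basis of $H$.

**Asymptotics.** Put $\mu=(N-2)/2$. The function $Z_l$ is a Gegenbauer polynomial in $\cos\theta$, or $\cos l\theta$ if $N=2$. We apply Darboux's formula and the uniform bound for Jacobi polynomials [9, Theorems 8.21.8 and 7.32.2] to $Z_l$ and to its derivative. With suitable constants $c_l>0$ and $\Theta_n=(\lambda_n+\frac12)\theta-\mu\pi/2$, they give
$$c_{n+1}(\sin\theta)^\mu\Big(Z_{n+1},\ \frac{Z_{n+1}'}{n+1}\Big)=(\cos\Theta_n,-\sin\Theta_n)+o(1).$$
The error is uniformly bounded, and tends to $0$ locally uniformly on $(0,\pi)$.

The matrices $\mathbf i=\gamma\cdot x'/|x'|$, $\mathbf j=\gamma_N$ and $\mathbf k=\mathbf j\mathbf i$ are anti-Hermitian and generate the quaternions. For a quaternion $A$, the number $(u_0,Au_0)$ is its scalar part. Put
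$$U(\phi)=\cos\phi\,\mathbf j+\sin\phi\,\mathbf i=e^{\phi\mathbf k}\mathbf j .$$
Then $J=U(\theta)$, and the unit vector in the $\theta$-direction corresponds to $U(\theta+\pi/2)$. Thus
$$e_n=(\pi|S^{N-2}|)^{-1/2}(\sin\theta)^{-\mu}\big[U(\theta-\Theta_n)\,\mathbf j^{\,n+1}u_0+o(1)\big].$$

**Matrix elements.** We have $U(\phi)^{-1}U(\phi')=e^{(\phi-\phi')\mathbf k}$. So the leading term of $(e_a,Je_b)$ is the squared prefactor times the scalar part of $e^{-X\mathbf k}\mathbf j^{\,b-a+1}$, where
$$X=\Theta_a+\Theta_b-\theta=(\lambda_a+\lambda_b)\theta-\mu\pi .$$
This scalar part is $0$ for even $b-a$, and $(-1)^{(b-a+1)/2}\cos X$ for odd $b-a$. In the odd case, uniformly for $|W|\le1$,
$$\langle e_a,JWe_b\rangle=\frac{(-1)^{(b-a+1)/2}}\pi\int_0^\pi W\cos X\,d\theta+o(1).\tag{A.1}$$

The mean of $\kappa|\cos|$ is $2\kappa/\pi>\frac12$. We can therefore choose a smooth, even, $2\pi$-periodic function $F$ with $|F|\le\kappa$ and
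$$w:=\frac1{2\pi}\int_0^{2\pi}F(\phi)\cos\phi\,d\phi\in(\tfrac12,1).$$
Let $W_n$ be $F((2n+N)\theta-\mu\pi)$, cut off smoothly and symmetrically within distance $1/n$ of the poles. It is admissible, because $\theta\mapsto\pi-\theta$ changes the argument of $F$ to its negative modulo $2\pi$.

For $a=n+j$ and $b=n+k$ we have
$$X=(2n+N)\theta-\mu\pi+(j+k-1)\theta .$$
Averaging over the fast phase gives
$$\frac1\pi\int_0^\pi W_n\cos X\,d\theta\to\frac w\pi\int_0^\pi\cos((j+k-1)\theta)\,d\theta=w\,\delta_{j+k,1}.$$
If $j+k=1$, then $(b-a+1)/2=k$. So (A.1) gives (4.1). ∎

## Appendix B. Remarks on earlier work

**Unique continuation.** Theorem 2 with $V=0$ is the theorem of De Carli–Ōkaji [2] and Kalf–Yamada [3]. Our proof uses their device of placing the weight halfway between two eigenvalues of $\Lambda$. Large spherically symmetric scalar potentials were already admitted in [2, Theorem 2.1], and at infinity in [5]. The Kelvin transformation was used for the same purpose in [4]. To our knowledge, Theorem 1, Lemma 2 and the sharp constant in Theorems 2 and 3 are new.

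**Counterexamples.** Passing from one harmonic to the next in successive annuli is the scheme of Alinhac–Baouendi [10]. It was adapted to planar matrix potentials in [2] and [4].

**The constant.** The factor $2/\pi$, produced by a resonant square wave, is familiar in one dimension from the bounds of Atkinson–Everitt [11] on embedded eigenvalues. For $N=2$, solutions of (2.1) with $m=0$ describe conformal surfaces. The optimal bending of a multiply covered equator by Saldanha–Zühlke [12] suggested the value $\pi/4$ to us through cones over such curves. Their result is not used in the proofs.

**Division.** The orthogonality argument in Lemma 1 is that of Brelot–Choquet [13]. Related results are the harmonicity of conformal polynomial surfaces [14] and the division theorem for harmonic functions [15]. Step (b) in the proof of Theorem 1 follows L. Simon's scaling method [16].
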